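\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GUE}{\mathrm{GUE}}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathbb Y}
\newcommand{\1}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Exact Quench Dynamics and the Exclusion Process\\
in the Driven Gaussian Unitary Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schr\"odinger evolution generated by
$H(t)=H_0+V/(1+e^{-t/T})$, where $V$ belongs to the Gaussian unitary ensemble
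(GUE), and by superpositions of such ramps with independent amplitudes. For
every matrix size $N$, every $H_0$, every coupling strength and every ramp time
$T$, we find the exact law of the final Hamiltonian in the Heisenberg picture.
It has an elementary density, and it is the endpoint of a diffusion whose time
is the variance of the perturbation. Consequently, the averaged transition
probabilities of any number of free fermions are exactly those of a classical
exclusion process. Its sites follow Dyson's Brownian motion and exchange their
occupations at rate $(\pi T)^2/\sinh^2[\pi T(x_a-x_b)]$. For slow driving and
$N\to\infty$ we prove that, at all but $o(N)$ bulk fillings, the final
occupations converge in total variation to those of the nearest-neighbour
symmetric exclusion process. This establishes, for these protocols in the
unitary class, the description of quantum work proposed by Lovas, Grabarits,
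Kormos and Zar\'and, including the stretched-exponential decay of the
probability of adiabatic evolution.
\end{abstract}

\section{Introduction}

Random matrices have served as models of driven complex quantum systems since
Wilkinson's work on dissipation \cite{Wilkinson}. One deforms a Hamiltonian in
a finite time and asks how the occupations of its levels have changed. For a
sudden deformation the answer consists of eigenvector overlaps of two
correlated matrices, and the resulting work statistics have been analysed in
\cite{Lobejko,Arrais,Chenu}. For a slow deformation, Wilkinson argued that
transitions take place at rare narrow avoided crossings, each obeying the
Landau--Zener formula, and that they add up to a diffusion in energy. The
region between these limits has been approached through the Keldysh nonlinear
sigma model, in an expansion about fast driving
\cite{Skvortsov,IvanovSkvortsov}.

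For a system of many fermions a much more detailed prediction is available.
Lovas, Grabarits, Kormos and Zar\'and \cite{Lovas} proposed that a slowly
driven chaotic Fermi system is classical in a strong sense. The entire joint
law of its occupation numbers should be that of the symmetric simple exclusion
process on the ladder of level labels. The distribution of work should then
follow by attaching independent random-matrix energies to the rungs
\cite[Eq.~(11)]{Lovas}. Among the predicted consequences is a
stretched-exponential probability of remaining in the ground state. The
proposal was developed further in \cite{Grabarits,GrabaritsT}, and it agrees
very well with simulations.

It has not been derived from the Schr\"odinger equation. The obstacle is
interference. The quantum amplitude is a sum over many routes through a network
of avoided crossings, whose positions and phases are all determined by the same
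few matrices. The classical model discards these phases and treats the
crossings as independent. Exclusion processes have been derived from quantum
models with white-noise Hamiltonians \cite{BarraquandBernard}, where the Markov
property is built in. They also occur in the eigenvector moment flow of
Bourgade and Yau \cite{BourgadeYau}, in the fermionic form found by Benigni
\cite{Benigni}, which in the present language describes a sudden quench.
Neither setting contains a smooth deformation of finite duration.

Here we solve the problem for logistic ramps in the unitary class. The new
results are the following:
(i) the exact law of the evolved Hamiltonian, at every size, strength and
speed;
(ii) an exact representation of all many-fermion transition probabilities by
an exclusion process;
(iii) the convergence of this process to the ladder model for slow driving; and
(iv) the predicted formula for the work distribution and the stretched
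exponential law. To our knowledge, (i) is the first exact solution of a
finite-time quench of this kind for general $N$, and (iii) is the first
derivation of the ladder model from a smooth unitary evolution.

Several ingredients are classical. The two-level case of our ramp is the model
of Demkov and Kunike \cite{DemkovKunike,Suominen}. The deformation in
Section~\ref{sec:iso} is that of Schlesinger \cite{Schlesinger,JMU}, whose
Hamiltonian character is well known \cite{Harnad}. The idea of using a
zero-curvature condition to separate transitions in time comes from the theory
of integrable Landau--Zener models \cite{Sinitsyn}. There it applies to special
Hamiltonians, whereas here the couplings change under the deformation and only
their law is preserved. The diffusion that results is the infinite Brownian
loop of Anker, Bougerol and Jeulin \cite{ABJ} on $GL_N(\mathbb C)/U(N)$. Its
appearance is closely related to the measure-preserving correspondence between
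sums and products of matrices \cite{AMW,Boalch}, although we do not use that
correspondence.

\subsection{Scope of the results}

The exact statements and the limit theorem have different hypotheses, which we
collect here.

\begin{center}\small
\begin{tabularx}{\textwidth}{>{\raggedright\arraybackslash}p{42mm}
>{\raggedright\arraybackslash}p{27mm}X}
\toprule
object & status & range\\
\midrule
Law of the evolved Hamiltonian & exact at finite $N$ &
any $H_0$, ramp time and strength\\[3pt]
Exclusion process on moving levels & exact at finite $N$ &
any $H_0$ with simple spectrum, any number of fermions\\[3pt]
Ladder model and work distribution & limit theorem &
$H_0$ from the GUE, slow driving, all but $o(N)$ bulk fillings\\[3pt]
Other ramp shapes; orthogonal and symplectic classes & not treated &
this includes the protocol $H_1\cos vt+H_2\sin vt$ simulated in \cite{Lovas}\\
\bottomrule
\end{tabularx}
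\end{center}

\subsection{Quantum and probabilistic languages}

The exact solution translates a coherent evolution into a Markov process:
\[
\begin{array}{c|c}
\text{quantum language}&\text{probabilistic language}\\ \hline
\text{variance of the perturbation}&\text{running time of a diffusion}\\
\text{ramp time}&\text{curvature of its state space}\\
\text{squared Slater minor}&\text{exclusion transition probability}\\
\text{Landau--Zener transition}&\text{close encounter of Dyson particles}
\end{array}
\]
The running time is not the physical time, and the path of the diffusion is not
the path $H(t)$. Only the laws of the endpoints agree. This is sufficient,
because work is defined by energy measurements before and after the quench.

\subsection{Why does interference drop out?}

A GUE matrix is a sum of many small independent GUE matrices. Give each summand
its own ramp. If the ramps are far apart in time, each can be treated by the
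golden rule, and together they form a Markov chain. For the logistic shape, the
product of two shifted ramps is a linear combination of the same two ramps.
This identity allows us to move a ramp in time while rotating the summands, so
that both the outcome of the quench and the Gaussian measure are unchanged. One
strong coherent quench is therefore equal in law to a succession of weak
incoherent ones.

\section{The driven ensemble and microscopic variables}

\subsection{Ensemble and protocol}

We write $V\sim\GUE(\tau)$ if $V$ has density
$(2\pi\tau)^{-N^2/2}e^{-\Tr V^2/2\tau}$ on the Hermitian $N\times N$ matrices,
with the Lebesgue measure of the norm $(\Tr V^2)^{1/2}$. Thus
$\E|V_{ab}|^2=\tau$. Hermitian Brownian motion $B_s$ is normalized by
$B_s\sim\GUE(s)$. The ordered eigenvalues $x(s)$ of $H_0+B_s$ form Dyson's
Brownian motion \cite{Dyson,AGZ}, which has no collisions for $s>0$ and has
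generator
\begin{equation}
 \mathcal D=\frac12\sum_a\partial_a^2+\sum_{a\ne b}\frac{\partial_a}{x_a-x_b}.
\end{equation}

Fix $T>0$ and real times $t_1,\dots,t_m$. With $\hbar=1$, the driven
Hamiltonian is
\begin{equation}
 H(t)=H_0+\sum_{j=1}^m f(t-t_j)V_j,\qquad f(t)=\frac1{1+e^{-t/T}},
 \label{eq:H}
\end{equation}
where the $V_j\sim\GUE(\tau_j)$ are independent of each other and of $H_0$. Put
$\tau=\sum_j\tau_j>0$ and $H_+=H_0+\sum_jV_j$. The case $m=1$ is a single
quench. A long train of closely spaced equal ramps models driving at a constant
mean-square speed.

Let $\Omega(t)$ solve $i\Omega'=H\Omega$ with $e^{itH_0}\Omega(t)\to\1$ as
$t\to-\infty$. The scattering matrix $S=\lim_{t\to\infty}e^{itH_+}\Omega(t)$
exists because $f$ approaches its limits exponentially. Our central object is
the \emph{evolved Hamiltonian}
\begin{equation}
 Y=S^*H_+S=\lim_{t\to\infty}\Omega^*H\Omega
 =H_0+\int_{\mathbb R}\Omega(t)^*H'(t)\Omega(t)\,dt .
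 \label{eq:Y}
\end{equation}
Its eigenvalues $y_1<\dots<y_N$ are those of $H_+$. Let $u_b$ be its
orthonormal eigenvectors, and let $e_a$ be those of $H_0$, also ordered by
energy. For $k$-element sets $I,J\subset\{1,\dots,N\}$, put
$e_I=\bigwedge_{a\in I}e_a$ and $u_J=\bigwedge_{b\in J}u_b$. Since $Su_b$ is
the $b$th eigenvector of $H_+$, the probability that $k$ free fermions prepared
in the levels $I$ are found in the levels $J$ is
\begin{equation}
 P(I,J)=|\langle u_J,e_I\rangle|^2 .
\end{equation}

\subsection{The ladder}

Let $\Y$ be the set of subsets of $\mathbb Z$ obtained from the Fermi sea
$\mathsf o=\mathbb Z_{\le0}$ by moving finitely many particles. Write
$\eta^{ab}$ for $\eta$ with the occupations of $a$ and $b$ exchanged. The
ladder model is the exclusion process with generator
\begin{equation}
 \mathsf L=\sum_{i\in\mathbb Z}D_i,\qquad
 D_i\varphi(\eta)=\varphi(\eta^{i,i+1})-\varphi(\eta).
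\end{equation}
We denote its transition function by $Q_r$. Elements of $\Y$ correspond to
integer partitions, whose size $|\eta|$ is the excitation energy on an equally
spaced ladder. Each jump changes $|\eta|$ by $\pm1$, and the total jump rate is
at most $2|\eta|+1$, so the process does not explode. At filling $k$ we
identify $\eta\in\Y$ with the set of levels $(\eta+k)\cap\{1,\dots,N\}$,
whenever $\eta$ agrees with $\mathsf o$ outside $\{1-k,\dots,N-k\}$.

For the limit theorem we take $H_0\sim\GUE(N/\pi^2)$, so that the mean level
spacing at the band centre is one. Then $x(s)$ is distributed as the spectrum
of $\GUE(\sigma_s^2)$, where $\sigma_s^2=N/\pi^2+s$. Let $\gamma_k$ be the
$k/N$ quantile of the semicircle law on $[-2,2]$. The level density at the
label $k$ and the ladder time are
\begin{equation}
 \rho_k(s)=\frac{\sqrt{N(4-\gamma_k^2)}}{2\pi\sigma_s},\qquad
 r_k(s)=\frac{\pi}{6T}\int_0^s\rho_k(s')^3\,ds',\qquad r_k=r_k(\tau).
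 \label{eq:rk}
\end{equation}

\subsection{Notation}

\begin{center}
\begin{tabular}{ll}
\toprule
symbol & meaning\\
\midrule
$c=2\pi T$ & rescaled ramp time\\
$F(\omega)=\dfrac{c\omega/2}{\sinh(c\omega/2)}$ &
 Fourier transform $\int f'(t)e^{i\omega t}dt$\\[8pt]
$w(\omega)=F(\omega)^2/\omega^2$ & exchange rate $c^2/[4\sinh^2(c\omega/2)]$\\[2pt]
$h(H)=\prod_{a<b}F(x_a-x_b)$ & product over pairs of eigenvalues of $H$\\[2pt]
$g_i=x_{i+1}-x_i$ & level spacing\\
\bottomrule
\end{tabular}
\end{center}

\section{Main results: one diffusion and its consequences}

\subsection{The law of the evolved Hamiltonian}

Work in an eigenbasis of a Hermitian matrix $H$ with eigenvalues $x_a$. Let
$\Sigma(H)$ be the linear map that multiplies the $(a,b)$ entry of a matrix by
$F(x_a-x_b)$. Let $\mu(H)$ be the diagonal matrix with entries
\begin{equation}
 \mu(H)_{aa}=\sum_{b\ne a}\frac{1-F(x_a-x_b)^2}{x_a-x_b},
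 \label{eq:mu}
\end{equation}
a term being zero when $x_a=x_b$.

\begin{theorem}[Exact solution]\label{thm:law}
For every deterministic Hermitian $H_0$ and all $T$, $t_j$, $\tau_j$, the
matrix $Y$ has the law of $Y_\tau$, where
\begin{equation}
 dY_s=\Sigma(Y_s)\,dB_s+\mu(Y_s)\,ds,\qquad Y_0=H_0 .
 \label{eq:SDE}
\end{equation}
Its density on the Hermitian matrices is
\begin{equation}
 \boxed{\;p_\tau(H_0,Y)=\frac{h(Z)}{h(H_0)\,h(Y)}\,
 \frac{e^{-\Tr Z^2/2\tau}}{(2\pi\tau)^{N^2/2}},\qquad
 Z=\frac1c\log\bigl(e^{-cH_0/2}e^{cY}e^{-cH_0/2}\bigr).\;}
 \label{eq:density}
\end{equation}
\end{theorem}

In particular, the law depends neither on the times $t_j$ nor on how $\tau$ is
divided among the ramps. As $T\downarrow0$ one has $h\to1$ and $Z\to Y-H_0$,
which is the sudden quench.

\subsection{Fermions as an exclusion process}

Let $H_0$ have simple spectrum, and let $x(s)$ be Dyson's Brownian motion
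started from that spectrum. Given the path $x$, let $\eta_s$ be the process on
$k$-subsets of $\{1,\dots,N\}$ in which each pair $a<b$ exchanges its
occupations at rate $w(x_b(s)-x_a(s))$. The joint generator is
\begin{equation}
 \mathcal L\varphi(x,\eta)=\mathcal D\varphi(x,\eta)
 +\sum_{a<b}w(x_b-x_a)\bigl[\varphi(x,\eta^{ab})-\varphi(x,\eta)\bigr].
 \label{eq:L}
\end{equation}

\begin{theorem}[Exclusion at every speed]\label{thm:excl}
For all $k$-subsets $I,J$ and every bounded Borel function $G$,
\begin{equation}
 \boxed{\;\E\bigl[G(y)\,P(I,J)\bigr]
 =\E\bigl[G(x(\tau))\,\1\{\eta_\tau=J\}\bigm|\eta_0=I\bigr].\;}
\end{equation}
\end{theorem}

\subsection{The ladder model and the work distribution}

Now let $H_0\sim\GUE(N/\pi^2)$, and let $T$, $m$, $t_j$, $\tau_j$ depend on $N$
in such a way that
\begin{equation}
 \tau/\log N\to\infty,\qquad \tau\le N,\qquad \tau\le C_0T,
 \label{eq:regime}
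\end{equation}
for a constant $C_0$. The first condition makes the deformation large on the
scale of level motion. The last makes it slow, since
$\E|H'_{ab}(t)|^2\le\tau/(16T^2)\to0$, and it keeps $r_k$ bounded. Fix
$0<\varepsilon<1/2$ and put $\cB=\{k:\varepsilon N\le k\le(1-\varepsilon)N\}$.
For $I,J\in\Y$, let $\mathcal P_k(I,J)$ be the conditional expectation, given
$H_0$, of the corresponding transition probability at filling $k$. It is set to
zero if $I$ or $J$ does not fit into the $N$ levels.

\begin{theorem}[Slow driving]\label{thm:slow}
Under \eqref{eq:regime}, for every fixed $I\in\Y$,
\begin{equation}
 \frac1N\sum_{k\in\cB}\E\sum_{J\in\Y}
 \bigl|\mathcal P_k(I,J)-Q_{r_k}(I,J)\bigr|\longrightarrow0 .
\end{equation}
\end{theorem}

Thus the ladder model holds in total variation at all but $o(N)$ bulk fillings,
and no average over $H_0$ is needed. Since $\int f'^2=1/(6T)$, for $\tau=o(N)$
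we have $r_k\sim\pi\rho_k(0)^3\int\E|H'_{ab}|^2dt$. This agrees with the rate
given by Wilkinson's Landau--Zener argument \cite{Wilkinson}.

Start from the $k$-fermion ground state, and let
$W_k=\sum_{b\in J}y_b-\sum_{b\le k}y_b$ be the measured final energy above the
ground state of $H_+$. Define $\widehat W_k$ by the same expression, but with
$J$ drawn from $Q_{r_k}(\mathsf o,\cdot)$ independently of $y$, and put
$\widehat W_k=0$ if $J$ does not fit.

\begin{corollary}[Work and adiabaticity]\label{cor:work}
Under \eqref{eq:regime}, for every bounded continuous $G$,
\begin{equation}
 \frac1N\sum_{k\in\cB}\bigl|\E G(W_k)-\E G(\widehat W_k)\bigr|\longrightarrow0 .
 \label{eq:work}
\end{equation}
For all but $o(N)$ fillings in $\cB$, the probability that $W_k=0$ is
$Q_{r_k}(\mathsf o,\mathsf o)+o(1)$. As $r\to\infty$,
\begin{equation}
 \frac{e^{-\pi\sqrt{2r/3}}}{4(r+1)}\le Q_r(\mathsf o,\mathsf o)
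 \le e^{-(1+o(1))\sqrt{r/\pi}} .
 \label{eq:stretched}
\end{equation}
\end{corollary}

Formula \eqref{eq:work} is the prescription of \cite[Eq.~(11)]{Lovas}.

\section{Two levels as a calibration}

The case $N=2$, $m=1$ gives an independent check of \eqref{eq:density}. It is
not used in the proofs. The traces decouple, so take all matrices traceless.
Let $x$, $y$, $v$ be the level splittings of $H_0$, $H_+$, $V$. The
Demkov--Kunike transition probability is \cite{DemkovKunike,Suominen}
\begin{equation}
 p=\frac{\cosh(cv/2)-\cosh(c(y-x)/2)}{2\sinh(cx/2)\sinh(cy/2)} .
 \label{eq:DK}
\end{equation}
Equivalently, $\Tr(e^{-cH_0}e^{cY})=2\cosh(cv/2)$, so $Z$ has splitting $v$.
The Gaussian law of $V$ gives $(v,y)$ a density proportional to
$vy\,e^{-v^2/4\tau}$ on $|x-y|<v<x+y$. Changing from $v$ to $p$, we obtain a
density proportional to
\[
 \frac{v}{\sinh(cv/2)}\,y\sinh(cy/2)\,e^{-v^2/4\tau}\,dy\,dp
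 \ \propto\ \frac{F(v)}{F(y)}\,e^{-v^2/4\tau}\,y^2\,dy\,dp .
\]
Since Lebesgue measure reduces to $y^2dy\,dp$, this agrees with
\eqref{eq:density}.

\section{Isomonodromy and the Markov property}\label{sec:iso}

In this section $N$ is fixed and $H_0$ is deterministic. Write $\Phi(H_0,V)$
for the matrix \eqref{eq:Y} of a single ramp centred at zero. For unitary $U$,
\begin{equation}
 U^*\Phi(H_0,V)U=\Phi(U^*H_0U,U^*VU).
 \label{eq:cov}
\end{equation}

\subsection{Moving the ramps}

\begin{proposition}\label{prop:move}
The law of $Y$ does not depend on $t_1,\dots,t_m$. In particular, it is the law
of $\Phi(H_0,V)$ with $V\sim\GUE(\tau)$.
\end{proposition}

\begin{proof}
Suppose first that the times are distinct. Put $f_l=f(t-t_l)$ and
$\xi_l=e^{t_l/T}$. From $f_l=e^{t/T}/(e^{t/T}+\xi_l)$ we get
\begin{equation}
 f_jf_l=\frac{\xi_jf_j-\xi_lf_l}{\xi_j-\xi_l},\qquad l\ne j .
 \label{eq:product}
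\end{equation}
Let one time $t_j$ vary without meeting the others, and denote $d/dt_j$ by a
dot. Let the amplitudes evolve by Schlesinger's equations
\begin{equation}
 \dot V_j=-i\Bigl[H_0+\sum_{l\ne j}\frac{\xi_jV_l}{\xi_j-\xi_l},\,V_j\Bigr],
 \qquad
 \dot V_l=-i\Bigl[\frac{\xi_lV_j}{\xi_j-\xi_l},\,V_l\Bigr]\quad(l\ne j).
 \label{eq:schl}
\end{equation}
Each equation has the form $\dot V=-i[A,V]$, with $A$ Hermitian and not
involving that $V$. The flow therefore preserves Hermiticity and every
$\Tr V_l^2$, and it exists as long as the times stay distinct. It is
divergence-free, because $V\mapsto-i[A,V]$ has trace zero. Hence it preserves
the joint Gaussian law of $V_1,\dots,V_m$.

It also preserves $Y$. Put $K(t)=-f_jV_j$. By \eqref{eq:product} and
\eqref{eq:schl},
\[
 \sum_lf_l\dot V_l=-if_j[H_0,V_j]-i\sum_{l\ne j}f_jf_l[V_l,V_j]=i[H,K].
\]
The total derivative of the Hamiltonian is thus $\dot H=K'+i[H,K]$, so that
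$\Omega^*\dot H\Omega=(\Omega^*K\Omega)'$. Both $\dot H$ and $K$ decay
exponentially as $t\to-\infty$, and Duhamel's formula gives
\[
 \dot\Omega(t)=-i\Omega(t)\int_{-\infty}^t\Omega^*\dot H\Omega\,dt'
 =-iK(t)\Omega(t).
\]
It follows that
\[
 \frac{d}{dt_j}(\Omega^*H\Omega)=\Omega^*\bigl(\dot H+i[K,H]\bigr)\Omega
 =\Omega^*K'\Omega .
\]
The right side tends to zero as $t\to\infty$, locally uniformly in $t_j$. Hence
$Y$ is constant along the flow.

The law of $Y$ is therefore constant on each region in which the times are
strictly ordered. For fixed amplitudes, $Y$ is continuous in the times, by
\eqref{eq:Y} and Duhamel's formula. The closures of these regions cover
$\mathbb R^m$ and all contain the origin, where $Y=\Phi(H_0,\sum_jV_j)$.
\end{proof}

\subsection{Separating the ramps}

Define $\mathsf P_\tau\varphi(H)=\E\,\varphi(\Phi(H,V))$ for $V\sim\GUE(\tau)$.

\begin{proposition}\label{prop:semi}
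$\mathsf P_{\tau_1+\tau_2}=\mathsf P_{\tau_1}\mathsf P_{\tau_2}$.
\end{proposition}

\begin{proof}
Take two ramps with $t_1=0$ and $t_2=L$, and put $H_1=H_0+V_1$. Let $S_1$ be
the scattering matrix of the single ramp $(H_0,V_1)$. Let $\Omega_2$ be the
solution for the single ramp $(H_1,V_2)$ centred at zero. Fix the amplitudes
and let $L\to\infty$.

The integral of the second ramp over $t<L/2$ tends to zero, so
$\Omega(L/2)=e^{-iLH_1/2}S_1+o(1)$. The integral of $1-f(t)$ over $t>L/2$ also
tends to zero. Since $\Omega_2(-L/2)=e^{iLH_1/2}+o(1)$, we have, uniformly for
$t\ge L/2$,
\[
 \Omega(t)=\Omega_2(t-L)\,\Omega_2(-L/2)^*\,\Omega(L/2)+o(1)
 =\Omega_2(t-L)\,U_L+o(1),\qquad U_L=e^{-iLH_1}S_1 .
\]
Now $U_L^*H_1U_L=\Phi(H_0,V_1)$. By \eqref{eq:cov},
\[
 Y=U_L^*\Phi(H_1,V_2)U_L+o(1)
 =\Phi\bigl(\Phi(H_0,V_1),\,U_L^*V_2U_L\bigr)+o(1).
\]
The unitary $U_L$ depends only on $V_1$, so $U_L^*V_2U_L$ is $\GUE(\tau_2)$ and
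independent of $V_1$. The law of the leading term is therefore the kernel
$\mathsf P_{\tau_1}\mathsf P_{\tau_2}$ at $H_0$, for every $L$. By
Proposition~\ref{prop:move}, the law of $Y$ is the kernel
$\mathsf P_{\tau_1+\tau_2}$ at $H_0$, also for every $L$.
\end{proof}

\subsection{The generator}

\begin{proposition}\label{prop:gen}
$\mathsf P_\tau$ is the transition semigroup of \eqref{eq:SDE}.
\end{proposition}

\begin{proof}
For the single ramp $(H,V)$, put $V^t=e^{itH}Ve^{-itH}$ and
$\Xi(t)=e^{itH}\Omega(t)$. Then $\Omega^*V\Omega=\Xi^*V^t\Xi$, and for any
matrix $A$,
\[
 \Xi(t)^*A\,\Xi(t)=A+i\int_{-\infty}^tf(t')\,\Xi(t')^*[V^{t'},A]\,\Xi(t')\,dt' .
\]
Iterating this identity in \eqref{eq:Y} gives
\begin{equation}
 \Phi(H,V)=H+\int f'(t)V^t\,dt
 +i\iint_{t'<t}f'(t)f(t')[V^{t'},V^t]\,dt'dt+O(\|V\|^3).
 \label{eq:expand}
\end{equation}
The remainder is uniform in $H$, because $\Xi$ is unitary and
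$\int f'(t)(\int_{-\infty}^tf)^2dt<\infty$.

The linear term is $\Sigma(H)V$. If $V\sim\GUE(\vartheta)$, then
$i\,\E[V^{t'},V^t]$ is diagonal in an eigenbasis of $H$, with entries
$2\vartheta\sum_b\sin((t-t')(x_a-x_b))$. Integration by parts in $t'$ gives,
for $\omega\ne0$,
\[
 2\iint_{t'<t}f'(t)f(t')\sin((t-t')\omega)
 =\frac2\omega\Bigl[\int f'f-\iint_{t'<t}f'(t)f'(t')\cos((t-t')\omega)\Bigr]
 =\frac{1-F(\omega)^2}{\omega}.
\]
Hence the quadratic term has mean $\vartheta\mu(H)$.

The $p$th derivative of $e^{itH}$ with respect to $H$ is $O(|t|^p)$, and the
weights in \eqref{eq:expand} have all moments. Thus $\Sigma$ and $\mu$ are
smooth and bounded, with bounded derivatives of every order. Equation
\eqref{eq:SDE} has a unique global solution. Let $\mathcal G$ be its generator
and $\mathsf T_s$ its semigroup. If $\varphi$ is smooth and bounded with
bounded derivatives, so is $\mathsf T_s\varphi$, uniformly for $s\le\tau$.
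Taylor's formula and \eqref{eq:expand} show that both
$\mathsf P_\vartheta\mathsf T_s\varphi$ and
$\mathsf T_\vartheta\mathsf T_s\varphi$ equal
$(1+\vartheta\mathcal G)\mathsf T_s\varphi+O(\vartheta^{3/2})$ in the supremum
norm. Telescoping with $\vartheta=\tau/n$ and using
Proposition~\ref{prop:semi}, we obtain
\[
 \mathsf P_\tau\varphi=(\mathsf P_{\tau/n})^n\varphi
 =\mathsf T_\tau\varphi+O(n^{-1/2}).
\]
Now let $n\to\infty$.
\end{proof}

Propositions~\ref{prop:move} and~\ref{prop:gen} prove the first assertion of
Theorem~\ref{thm:law}.

\section{From the diffusion to densities and occupations}

\subsection{Eigenvalues and eigenvectors}

The following decomposition parallels the Dyson eigenvector flow of
\cite{BourgadeYau}. Let $H_0$ have simple spectrum. Take a Hermitian Brownian
motion $W$, and let its diagonal entries drive Dyson's Brownian motion $x(s)$.
Write $w_{ab}=w(x_a-x_b)$, and use the independent off-diagonal entries to
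define
\[
 dA_{ab}=\frac{F(x_a-x_b)}{x_b-x_a}\,dW_{ab}\quad(a\ne b),\qquad dA_{aa}=0 .
\]
The matrix $dA$ is anti-Hermitian, and $(dA)^2=-D\,ds$, where $D$ is diagonal
with $D_{aa}=\sum_{b\ne a}w_{ab}$. Hence $dU=U(dA-\frac12D\,ds)$, started from
$U_0=(e_1,\dots,e_N)$, has a unitary solution. Put $\Lambda=\operatorname{diag}x$
and $\widetilde Y=U\Lambda U^*$. It\^o's formula gives
\[
 U^*\,d\widetilde Y\,U=d\Lambda+[dA,\Lambda]-D\Lambda\,ds+dA\,\Lambda\,dA^* .
\]
The martingale part has entries $F(x_a-x_b)\,dW_{ab}$. The drift is diagonal,
with entries
\[
 \sum_{b\ne a}\Bigl[\frac1{x_a-x_b}-w_{ab}(x_a-x_b)\Bigr],
\]
which are those in \eqref{eq:mu}. Since $\int U\,dW\,U^*$ is a Hermitian
Brownian motion, $\widetilde Y$ solves \eqref{eq:SDE}. In the coordinates
$(x,U)$ the generator is therefore
\begin{equation}
 \mathcal G=\mathcal D+\sum_{a<b}w_{ab}\,\mathcal A_{ab},\qquad
 \mathcal A_{ab}=\tfrac12\bigl(X_{ab}^2+\widetilde X_{ab}^2\bigr).
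 \label{eq:polar}
\end{equation}
Here $X_{ab}$ and $\widetilde X_{ab}$ differentiate along right multiplication
by the one-parameter groups generated by $(E_{ab}-E_{ba})/\sqrt2$ and
$i(E_{ab}+E_{ba})/\sqrt2$, where the $E_{ab}$ are matrix units.

\subsection{The exclusion process}

\begin{proof}[Proof of Theorem~\ref{thm:excl}]
Let $u_b$ be the columns of $U$, and put $q_J(U)=|\langle u_J,e_I\rangle|^2$.
The two groups just described rotate $u_a$ and $u_b$ by a matrix of determinant
one. If $J$ contains both or neither of $a,b$, then $u_J$ is unchanged.
Otherwise either rotation, with parameter $\vartheta$, sends $u_J$ to
$\cos(\vartheta/\sqrt2)\,u_J+\omega\sin(\vartheta/\sqrt2)\,u_{J^{ab}}$ with
$|\omega|=1$. The second derivative of $q_J$ at $\vartheta=0$ is then
$q_{J^{ab}}-q_J$. In all cases,
\[
 \mathcal A_{ab}\,q_J=q_{J^{ab}}-q_J .
\]
Condition on the path $x$. It is independent of the off-diagonal noise, and its
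rates $w_{ab}$ are bounded on $[0,\tau]$. Hence $m_J(s)=\E[q_J(U_s)\mid x]$
satisfies
\[
 \frac{dm_J}{ds}=\sum_{a<b}w_{ab}(s)\,(m_{J^{ab}}-m_J),\qquad
 m_J(0)=\1\{J=I\}.
\]
This is the forward equation of $\eta_s$ given $x$. Multiply by $G(x(\tau))$,
take expectations, and use the equality in law of $Y$ and $Y_\tau$.
\end{proof}

\subsection{The density}

\begin{proof}[Proof of \eqref{eq:density}]
Identify $Y$ with the positive matrix $e^{cY}$. Give the positive matrices $R$
the metric $c^{-2}\Tr(R^{-1}dR)^2$, which is invariant under
$R\mapsto gRg^*$ for $g\in GL_N(\mathbb C)$. In the coordinates
$Y=U\operatorname{diag}(x)U^*$ this metric is
\[
 \sum_adx_a^2+\sum_{a\ne b}w_{ab}^{-1}\,|(U^*dU)_{ab}|^2 .
\]
The Euclidean metric has $(x_a-x_b)^2$ in place of $w_{ab}^{-1}$. The
Riemannian volume is therefore $h(Y)^{-2}dY$. Put
\[
 \Delta=\prod_{a<b}(x_b-x_a),\qquad
 \Delta_c=\frac{\Delta}{h}=\prod_{a<b}\frac2c\sinh\frac{c(x_b-x_a)}2 .
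\]
The Laplace--Beltrami operator $\nabla^2$ satisfies
\[
 \tfrac12\nabla^2=\tfrac12\Delta_c^{-2}\sum_a\partial_a\Delta_c^2\,\partial_a
 +\sum_{a<b}w_{ab}\mathcal A_{ab}.
\]
The function $\Delta_c$ is a multiple of $\det(e^{c(j-(N+1)/2)x_a})_{j,a}$, so
$\frac12\sum_a\partial_a^2\Delta_c=\kappa\Delta_c$ for a constant $\kappa$. The
radial part above is thus
$\Delta_c^{-1}(\frac12\sum_a\partial_a^2)\Delta_c-\kappa$, whereas
$\mathcal D=\Delta^{-1}(\frac12\sum_a\partial_a^2)\Delta$. Comparison with
\eqref{eq:polar} gives
\[
 \mathcal G=h^{-1}\bigl(\tfrac12\nabla^2+\kappa\bigr)h .
\]
This holds for simple spectra, and then everywhere by continuity, since $h$ is
smooth and positive.

The non-exploding diffusion \eqref{eq:SDE} is consequently the Doob transform
of Riemannian Brownian motion by $h$. If $k_\tau$ is the heat kernel of
$\frac12\nabla^2$, then
\begin{equation}
 p_\tau(H_0,Y)=\frac{e^{\kappa\tau}k_\tau(e^{cH_0},e^{cY})}{h(H_0)h(Y)}
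 =\frac{e^{\kappa\tau}k_\tau(\1,e^{cZ})}{h(H_0)h(Y)},
 \label{eq:doob}
\end{equation}
where the second equality uses the invariance of the metric. For $H_0=0$ the
Hamiltonians $f(t)V$ commute, so $Y=V$ is Gaussian. In that case
\eqref{eq:doob} reads
\[
 e^{\kappa\tau}k_\tau(\1,e^{cV})=h(V)(2\pi\tau)^{-N^2/2}e^{-\Tr V^2/2\tau},
\]
which is Gangolli's formula \cite{Gangolli}. Substituting it into
\eqref{eq:doob} proves \eqref{eq:density}.
\end{proof}

\section{Slow driving and the ladder model}

Assume \eqref{eq:regime}. Then $c\to\infty$, $\tau/c$ is bounded, and
$N/\pi^2\le\sigma_s^2\le2N$. By Theorem~\ref{thm:excl} it suffices to study the
process \eqref{eq:L}. At filling $k$ we shift labels by $-k$, and so regard
$\eta_s$ as an element of $\Y$, started from $I$. Let $\cF_s$ be the filtration
generated by $H_0$ and by the Brownian motions and Poisson clocks up to time
$s$. For a family of random variables indexed by the filling, write
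\[
 \av{\xi}=\frac1N\sum_{k\in\cB}\E|\xi_k| .
\]

We use two published facts about the GUE. The first is due to Tao \cite{Tao}.
Uniformly for $k$ in the bulk, the single normalized gap $\rho_kg_k$ converges
in law to the Gaudin distribution. The density of that distribution satisfies
$p_{\rm G}(u)=\pi^2u^2/3+O(u^4)$ as $u\downarrow0$ \cite{Mehta}. The second is
due to Dallaporta \cite[Corollary~4]{Dallaporta}. For $\GUE(1/N)$, the mean
squared $2$-Wasserstein distance between the empirical spectral measure and the
semicircle law is at most $C\log N/N^2$. Applying Jensen's inequality on each
quantile interval and rescaling, we obtain
\begin{equation}
 \sum_{a=1}^N\operatorname{Var}x_a(s)\le CN\log N,\qquad 0\le s\le\tau .
 \label{eq:var}
\end{equation}

\subsection{Close encounters of two levels}

The rate $w$ cannot simply be averaged, since two levels at distance of order
$1/c$ exchange their occupations repeatedly. We account for this by a perturbed
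test function, in the manner of \cite{PSV}.

The gap of an isolated pair has generator
$\mathsf A=\partial_g^2+2g^{-1}\partial_g$. Put $z=cg/2$ and
\[
 \chi_0(g)=\tfrac12\bigl(1-\coth z+z^{-1}\bigr).
\]
The function $v=z\coth z-1$ satisfies $v_{zz}=2v/\sinh^2z$, and
$1-2\chi_0=v/z$. Hence
\begin{equation}
 \mathsf A\chi_0+w\,(1-2\chi_0)=0 .
 \label{eq:corr}
\end{equation}
Fix a smooth function $\theta$ with values in $[0,1]$, equal to one on $[0,1]$
and to zero on $[2,\infty)$. For $0<\delta<1$ let
$\chi(g)=\chi_0(g)\theta(g/\delta)$. The inequalities $0\le\coth z-1/z\le1$,
$\coth z\ge1$ and $0\le z^{-2}-\sinh^{-2}z\le z^{-2}$ give
\begin{equation}
 0\le\chi\le\tfrac12,\qquad
 \chi(g)+g|\chi'(g)|\le\frac{C}{cg}\,\1\{g\le2\delta\},
 \label{eq:chib}
\end{equation}
with $C$ independent of $\delta$. For $g\ge\delta$, both $w$ and
$\chi_0-1/(cg)$, with two derivatives of the latter, are
$O_\delta(c^2e^{-c\delta})$. Together with \eqref{eq:corr}, this shows that,
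uniformly in $g>0$,
\begin{equation}
 \mathsf A\chi+w\,(1-2\chi)=\frac{\psi(g)}c+O_\delta(c^2e^{-c\delta}),\qquad
 \psi(g)=\frac{\theta''(g/\delta)}{\delta^2g}.
 \label{eq:psi}
\end{equation}
The function $\psi$ is smooth, supported in $[\delta,2\delta]$, and independent
of $N$. Since $\int u\,\theta''(u)\,du=1$, Tao's theorem gives, for each fixed
$i$ and uniformly in $k\in\cB$ and $s\le\tau$,
\begin{equation}
 \E\,\psi(g_{k+i}(s))
 =\int\psi(g)\,\rho_kp_{\rm G}(\rho_kg)\,dg+o(1)
 =\frac{\pi^2}3\rho_k(s)^3+O(\delta^2)+o(1).
 \label{eq:mean}
\end{equation}
By \eqref{eq:rk}, the leading term is $c\,r_k'(s)$. Here and below, $o(1)$
refers to $N\to\infty$ at fixed $\delta$.

The next lemma, proved in Appendix~\ref{app}, controls encounters of more than
two levels.

\begin{lemma}\label{lem:static}
Fix $\delta$ and an integer $M$. Uniformly for $0\le s\le\tau$, with $C$
independent of $\delta$,
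\begin{align}
 \E\sum_i\chi(g_i)&\le CN/c,\label{eq:A1}\\
 \E\sum_{b\ge a+2}(b-a)\,w(x_b-x_a)&\le CN/c^6,\label{eq:A2}\\
 \E\sum_i\sum_{l\ne i,i+1}\frac{g_i|\chi'(g_i)|}{(x_i-x_l)(x_{i+1}-x_l)}
 &\le CN\delta^2/c,\label{eq:A3}\\
 \E\sum_{1\le|i-j|\le M}w(g_j)\chi(g_i)&=o(N/c).\label{eq:A4}
\end{align}
\end{lemma}

Let $\cS\subset\Y$ be finite. Let $\cS'$ consist of $\cS$ and all
configurations one nearest-neighbour exchange away from it. Choose $M$ so that
all members of $\cS'$ agree with $\mathsf o$ at the sites $|i|\ge M$. For
$\varphi$ supported in $\cS$, define
\[
 \widetilde\varphi(x,\eta)=\varphi(\eta)
 +\sum_{|i|\le M}\chi(g_{k+i})\,D_i\varphi(\eta).
\]

\begin{lemma}\label{lem:gen}
If $|\varphi|\le1$, then
\begin{equation}
 \Bigl|\mathcal L\widetilde\varphi
 -\frac1c\sum_{|i|\le M}\psi(g_{k+i})D_i\varphi\Bigr|\le\mathcal E_k(x),
 \qquad
 \sup_{s\le\tau}\av{\mathcal E(x(s))}\le\frac{C_\cS\delta^2+o(1)}c,
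\end{equation}
where $\mathcal E_k$ does not depend on $\varphi$ or $\eta$.
\end{lemma}

\begin{proof}
The diffusion part acts by
\[
 \mathcal D\chi(g_i)=(\mathsf A\chi)(g_i)
 -\sum_{l\ne i,i+1}\frac{g_i\chi'(g_i)}{(x_i-x_l)(x_{i+1}-x_l)} .
\]
The nearest-neighbour exchanges contribute
\[
 \sum_{|j|\le M}w(g_{k+j})\Bigl[D_j\varphi
 +\sum_{|i|\le M}\chi(g_{k+i})D_jD_i\varphi\Bigr].
\]
Since $D_i^2=-2D_i$, the first term in the bracket and the terms with $i=j$
combine with $\mathsf A\chi$ to give the left side of \eqref{eq:psi}, multiplied
by $D_i\varphi$. The sum over $l$ is bounded by \eqref{eq:A3}. The terms with
$i\ne j$ are bounded by \eqref{eq:A4}, with $2M$ in place of $M$.

Finally, $\widetilde\varphi(x,\cdot)$ is bounded and supported in $\cS'$. An
exchange of the levels $a<b$ can change it only if $a-k<M$ and $b-k>-M$. For
given $a,b$ this allows at most $b-a+2M$ fillings. Hence \eqref{eq:A2} bounds
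the exchanges with $b\ge a+2$.
\end{proof}

For fixed $N$, both $\widetilde\varphi$ and its gradient are bounded, and the
expected total jump rate is finite. Dynkin's formula therefore applies to
$\widetilde\varphi$.

\subsection{Separation of time scales}

Choose integers $n\to\infty$ such that $\ell=\tau/n$ satisfies
$\ell/\log N\to\infty$. Then $\ell/c\to0$. Over a time $\ell$ the occupations
hardly change, while the gaps lose their memory.

\begin{lemma}\label{lem:freeze}
For fixed $J\in\Y$ and $0\le s_0\le s\le\min(s_0+\ell,\tau)$,
\[
 \av{\1_J(\eta_s)-\1_J(\eta_{s_0})}\le C_J(1+\ell)/c .
\]
\end{lemma}

\begin{proof}
Take $\varphi=\1_J$ and $\delta=1/2$. The absolute value of the increment is
the increment multiplied by the $\cF_{s_0}$-measurable sign
$1-2\varphi(\eta_{s_0})$. By \eqref{eq:A1}, replacing $\varphi$ by
$\widetilde\varphi$ at the two ends costs $C/c$. Dynkin's formula bounds what
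remains by $\int_{s_0}^s\av{\mathcal L\widetilde\varphi}$. This is at most
$C\ell/c$ by Lemma~\ref{lem:gen}.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $\Gamma_k(x)=\Gamma(g_{k-M},\dots,g_{k+M})$, where $\Gamma$ is bounded and
Lipschitz in the logarithms of its arguments. For $s_0+\ell\le\tau$,
\[
 \frac1\ell\int_{s_0}^{s_0+\ell}
 \av{\E[\Gamma_k(x(s))\mid\cF_{s_0}]-\E\,\Gamma_k(x(s))}\,ds
 \le C_\Gamma\sqrt{\frac{\log N}{\ell}} .
\]
\end{lemma}

\begin{proof}
We use a coupling by common noise, as in \cite{BEYY}. Let $\bar x(s_0)$ be an
independent copy of $x(s_0)$. After time $s_0$, drive $\bar x$ by the same
Brownian motions as $x$. Then $\bar x$ is independent of $\cF_{s_0}$, and
$\bar x(s)$ has the law of $x(s)$. The differences $d_a=x_a-\bar x_a$ are
differentiable, and
\[
 \frac{d}{ds}\sum_ad_a^2
 =-2\sum_{a<b}\frac{(d_a-d_b)^2}{(x_a-x_b)(\bar x_a-\bar x_b)}
 \le-2\sum_i\frac{(g_i-\bar g_i)^2}{g_i\bar g_i}
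 \le-2\sum_i\log^2\frac{g_i}{\bar g_i}.
\]
Integrating and using \eqref{eq:var}, we obtain
\[
 \int_{s_0}^{s_0+\ell}\E\sum_i\log^2(g_i/\bar g_i)\,ds
 \le\sum_a\operatorname{Var}x_a(s_0)\le CN\log N .
\]
The random variable in the statement equals
$\E[\Gamma_k(x(s))-\Gamma_k(\bar x(s))\mid\cF_{s_0}]$. The Lipschitz bound and
the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Fix a finite set $\cS$ containing $I$, and fix $J\in\cS$. Let $Q^\cS_r$ be the
transition function of the ladder process killed on leaving $\cS$. Put
\[
 \varphi_s(\eta)=Q^\cS_{r_k-r_k(s)}(\eta,J),
\]
extended by zero outside $\cS$. Then $\varphi_\tau=\1_J$ and
$|\partial_s\varphi_s|\le C/c$. Moreover,
\begin{equation}
 \partial_s\varphi_s+r_k'(s)\,\mathsf L\varphi_s\ge0 .
 \label{eq:super}
\end{equation}
Indeed, equality holds on $\cS$, while outside $\cS$ we have $\varphi_s=0$ and
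$\mathsf L\varphi_s\ge0$.

Let $\zeta_k\in[0,1]$ be $\cF_0$-measurable, and apply Dynkin's formula to
$\zeta_k\widetilde\varphi_s$. By \eqref{eq:A1}, the corrector contributes
$O(1/c)$ at the endpoints and $O(\tau/c^2)$ through the time derivative. With
Lemma~\ref{lem:gen} and the boundedness of $\tau/c$, we get
\begin{equation}
 \E\zeta_k\bigl[\1_J(\eta_\tau)-Q^\cS_{r_k}(I,J)\bigr]
 =\int_0^\tau\E\zeta_k\Bigl[\partial_s\varphi_s
 +\frac1c\sum_{|i|\le M}\psi(g_{k+i}(s))D_i\varphi_s\Bigr](\eta_s)\,ds+\epsilon_k,
 \label{eq:dynkin}
\end{equation}
where $\av{\epsilon}\le C_\cS\delta^2+o(1)$.

Divide $[0,\tau]$ into $n$ blocks $[s_0,s_0+\ell]$. In the term containing
$\psi$, make the following three replacements on each block.

First, replace $\eta_s$ by $\eta_{s_0}$. The function $D_i\varphi_s$ is a
combination, with bounded coefficients, of the indicators of members of $\cS'$.
By Lemma~\ref{lem:freeze}, the total cost is $O_\delta((1+\ell)/c)=o(1)$.

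Second, condition on $\cF_{s_0}$ and replace $\psi(g_{k+i}(s))$ by
$c\,r_k'(s)$. This is possible because $\zeta_kD_i\varphi_s(\eta_{s_0})$ is
bounded and $\cF_{s_0}$-measurable. By Lemma~\ref{lem:mix} and \eqref{eq:mean},
the total cost is $C_\cS\delta^2+o(1)$.

Third, restore $\eta_s$, again at cost $o(1)$.

The bracket in \eqref{eq:dynkin} has now become the nonnegative quantity
\eqref{eq:super}. By Theorem~\ref{thm:excl},
$\E[\1_J(\eta_\tau)\mid\cF_0]=\mathcal P_k(I,J)$. Choose $\zeta_k$ to be the
indicator of the event $\mathcal P_k(I,J)<Q^\cS_{r_k}(I,J)$. Letting
$N\to\infty$ and then $\delta\downarrow0$, we conclude that
\begin{equation}
 \av{\bigl(Q^\cS_{r_k}(I,J)-\mathcal P_k(I,J)\bigr)_+}\longrightarrow0 .
 \label{eq:onesided}
\end{equation}
For large $N$, both $\mathcal P_k(I,\cdot)$ and $Q_{r_k}(I,\cdot)$ are
probability vectors. Hence
\[
 \frac12\sum_J|\mathcal P_k-Q_{r_k}|(I,J)
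 \le\sum_{J\in\cS}\bigl(Q^\cS_{r_k}-\mathcal P_k\bigr)_+(I,J)
 +1-\sum_{J\in\cS}Q^\cS_{r_k}(I,J).
\]
The first sum is controlled by \eqref{eq:onesided}. The rest is the probability
of leaving $\cS$ by time $r_k$. Since $r_k$ is bounded and the ladder process
does not explode, this tends to zero uniformly as $\cS\uparrow\Y$.
\end{proof}

\subsection{Work and adiabaticity}

\begin{proof}[Proof of Corollary~\ref{cor:work}]
By Theorem~\ref{thm:slow} we may restrict attention to finitely many final
configurations $J$. For each of them the work is a linear function of finitely
many gaps, and by Tao's theorem these gaps are tight in $(0,\infty)$. In view of
Theorems~\ref{thm:excl} and~\ref{thm:slow}, it is enough to prove
\begin{equation}
 \frac1N\sum_{k\in\cB}\bigl|\operatorname{Cov}\bigl(\Gamma_k(x(\tau)),
 \1_J(\eta_\tau)\bigr)\bigr|\longrightarrow0
 \label{eq:indep}
\end{equation}
for smooth $\Gamma$ with compact support in $(0,\infty)^{2M+1}$.

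Lemma~\ref{lem:mix} with $s_0=\tau-\ell$ provides a time $s\in[s_0,\tau]$ at
which its integrand is $o(1)$. The process $x$ is the spectrum of a Hermitian
Brownian motion started from zero and observed at the times $\sigma_s^2$. By
Brownian scaling, $(x(s_0),x(s))$ has the law of $\lambda\,(x(s'),x(\tau))$,
where $\lambda=\sigma_s/\sigma_\tau=1+o(1)$ and
$\sigma_{s'}=\sigma_{s_0}/\lambda$. Note that $s'\in[s_0,\tau]$. The Markov
property of $x$ now gives
\[
 \av{\E[\Gamma_k(x(\tau))\mid\cF_{s'}]-\E\,\Gamma_k(x(\tau))}\to0 .
\]
Lemma~\ref{lem:freeze} allows us to replace $\eta_\tau$ by $\eta_{s'}$ in
\eqref{eq:indep}. This proves \eqref{eq:indep}, and hence \eqref{eq:work}.

The event $W_k=0$ is the event $J=\mathsf o$, so its probability is given by
Theorem~\ref{thm:slow}. For the ladder process, a partition has exactly one
more addable box than removable boxes. Thus $\mathsf L|\eta|=1$ and
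$\E|\eta_r|=r$. By Markov's inequality, $|\eta_{r/2}|\le r$ with probability at
least $1/2$. There are at most $(r+1)e^{\pi\sqrt{2r/3}}$ partitions of size at
most $r$. Since $Q_r$ is symmetric,
$Q_r(\mathsf o,\mathsf o)=\sum_JQ_{r/2}(\mathsf o,J)^2$, and the
Cauchy--Schwarz inequality gives the lower bound in \eqref{eq:stretched}.

For symmetric exclusion from a deterministic configuration, the probability
that a set of sites is vacant is at most the product of the individual vacancy
probabilities \cite[Chapter~VIII, \S1]{Liggett}. Let $\mathsf X_r$ be a walk
from zero that jumps at rate one in each direction. The site $b\ge1$ is
occupied with probability $\Pr(\mathsf X_r\ge b)$. Hence
$Q_r(\mathsf o,\mathsf o)\le\exp(-\E(\mathsf X_r)_+)$, and
$\E(\mathsf X_r)_+\sim\sqrt{r/\pi}$.
\end{proof}

\section{Discussion}

For the protocols \eqref{eq:H}, the classical description of driven fermions
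arises in two separate steps. The loss of interference is exact at every speed,
and it follows from the invariance of the Gaussian measure under the flow
\eqref{eq:schl}. Slow driving is needed only to replace exchanges between
moving levels by nearest-neighbour exchanges at a constant rate. The failure of
the nearest-neighbour model at higher speeds, observed in \cite{Lovas}, is
therefore compatible with an exact exclusion process, whose jumps have a range
of order $1/T$ in energy.

The first step relies on two special features. One is the product rule
\eqref{eq:product}. The other is unitary invariance: the flow \eqref{eq:schl}
does not preserve real symmetric or self-dual matrices. The ladder model for
other ramp shapes, and for the orthogonal and symplectic classes, thus requires
a different argument. Within the present model, natural further problems are
to remove the exceptional fillings from Theorem~\ref{thm:slow}, and to extract
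from \eqref{eq:density} the microscopic limit at fixed $T$ and $\tau$.

\appendix
\section{Estimates for close levels}\label{app}

\subsection{Correlation functions}

Let $\phi_0,\phi_1,\dots$ be the orthonormal Hermite functions for the weight
$e^{-x^2/2\sigma_s^2}$, and put $\Psi(x)=(\phi_0(x),\dots,\phi_{N-1}(x))$. The
correlation functions of $x(s)$ are Gram determinants \cite{AGZ,Mehta}:
\[
 R_p(x_1,\dots,x_p)=\|\Psi(x_1)\wedge\dots\wedge\Psi(x_p)\|^2,\qquad
 \int R_1=N .
\]
We have $\phi_j'=(\sqrt j\,\phi_{j-1}-\sqrt{j+1}\,\phi_{j+1})/(2\sigma_s)$ and
$\sigma_s^2\ge N/\pi^2$. Thus every unit vector $\phi$ in the span of
$\phi_0,\dots,\phi_{N-1}$ satisfies $\|\phi^{(p)}\|_2\le C_p$. The inequality
$\|\phi\|_\infty^2\le2\|\phi\|_2\|\phi'\|_2$, applied to these derivatives,
gives $\sup_x\|\Psi^{(p)}(x)\|\le C_p$. Taking divided differences in the wedge
product, we obtain $R_1\le C$ and
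\begin{equation}
 R_2(x,y)\le CR_1(x)(x-y)^2,\qquad
 R_3(x,y,z)\le CR_1(x)(x-y)^2(x-z)^2(y-z)^2 .
 \label{eq:R}
\end{equation}
Fischer's inequality for Gram determinants also gives
$R_3(x,y,z)\le CR_2(x,y)$ and $R_4(x,y,x',y')\le R_2(x,y)R_2(x',y')$.

\subsection{Proof of Lemma~\ref{lem:static}}

We bound sums over consecutive levels by sums over all distinct levels. By
scaling and \eqref{eq:chib}, for $p\ge2$,
\begin{equation}
 \int_0^\infty g^pw(g)\,dg=C_pc^{1-p},\qquad
 \int_0^\infty g^p\chi(g)\,dg\le C_p/c .
 \label{eq:mom}
\end{equation}
Together with \eqref{eq:R}, this proves \eqref{eq:A1}.

In \eqref{eq:A2}, the factor $b-a$ is at most twice the number of levels
between $a$ and $b$. The three-point bound gives
$CN\int g^7w(g)\,dg=O(Nc^{-6})$.

For \eqref{eq:A3}, put $q=(z-x)(z-x-g)$. The two bounds on $R_3$ give
$R_3(x,x+g,z)\le CR_1(x)g^2\min(1,q^2)$. The integral
$\int\min(|q|,|q|^{-1})\,dz$ is bounded uniformly for $g\le2$. By
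\eqref{eq:chib}, the expectation is therefore at most
$CNc^{-1}\int_0^{2\delta}g\,dg$.

In \eqref{eq:A4}, the terms with $|i-j|=1$ involve three levels, and they
contribute $O(N/c^2)$ by \eqref{eq:R} and \eqref{eq:mom}. Put
$L=\min(c,N)^{1/2}$. The terms with $|i-j|\ge2$ and $|x_i-x_j|\le L$ contribute
$O(NL/c^2)=o(N/c)$, by the four-point bound.

In each remaining term, one of the intervals $[x_j-L,x_j]$ and $[x_j,x_j+L]$
contains at most $M$ other levels. Since $\chi\le1/2$, these terms contribute
at most
\begin{equation}
 M\iint R_2(x,y)\,w(y-x)\,\pi_{x,y}\,dx\,dy
 \le\frac{CM}c\int R_1(x)\sup_y\pi_{x,y}\,dx .
 \label{eq:palm}
\end{equation}
Here $\pi_{x,y}$ is the probability that $[x-L,x]$ or $[x,x+L]$ contains at
most $M$ of the remaining levels, given levels at $x$ and $y$.

Taking Schur complements in the Gram determinants shows that the remaining
levels form a determinantal process. Its projection kernel is the original one
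minus a projection of rank two. The number of its points in an interval
$\mathcal I$ is a sum of independent Bernoulli variables \cite{HKPV}, with mean
$\nu\ge\int_{\mathcal I}R_1-2$. This number is at most $M$ with probability at
most $2^Me^{-\nu/2}$.

For any fixed $\epsilon>0$, the density $R_1$ is bounded below on
$|x|\le(2-\epsilon/2)\sigma_s\sqrt N$ for large $N$, by the uniform convergence
to the semicircle density in the bulk \cite{AGZ,Mehta}. Since $L\to\infty$ and
$L=o(N)$, it follows that $\pi_{x,y}\to0$ uniformly for
$|x|\le(2-\epsilon)\sigma_s\sqrt N$. The complement of this region carries
$R_1$-mass at most $(C\epsilon+o(1))N$. As $\epsilon$ is arbitrary,
\eqref{eq:palm} is $o(N/c)$. \qed

\end{document}
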